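\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Hom}{Hom}

\title[Measures for the colored circle: a short proof]{A short proof of the classification of measures for the colored circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

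\begin{document}

\begin{abstract}
Snowden proved that the ring carrying the universal measure for the $n$-colored circle is a product of copies of $\bZ$, indexed by the directed trees whose edges are labeled by the colors. We give a short, self-contained proof. The values of a measure on intervals define $n$ unit segments in $n$-space, one in each coordinate direction, and Fubini's theorem for triangles says that these segments form a tree. The same argument handles the colored line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A permutation group $(G,\Omega)$ is \defn{oligomorphic} if each power $\Omega^r$ breaks into finitely many orbits. Harman and Snowden \cite{HS} showed that such a group gives rise to a rigid tensor category once it is equipped with a \defn{measure}: a way of assigning sizes, in a commutative ring, to sets on which its open subgroups act. Deligne's interpolation categories for the symmetric groups arise in this way, as does the Delannoy category. Every measure for $G$ is a specialization of a universal one, with values in a ring $\Theta(G)$, and so one would like to know this ring.

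Snowden \cite{Sno} computed it for the colored circles. His answer is in terms of trees, which appear at the end of a long series of reductions. Here we give a direct proof, in which the vertices of the tree are read off from the values of the measure.

\subsection{Statement of results}

Fix a set $\Sigma$ of $n \ge 1$ colors. The \defn{colored circle} is a countably infinite cyclically ordered set $\bS$, with a coloring $\sigma \colon \bS \to \Sigma$ such that every interval contains points of every color. Let $G$ be the group of permutations of $\bS$ that respect the cyclic order and the coloring. By a \defn{$\Sigma$-tree} we mean a finite tree whose edges are directed and are labeled bijectively by $\Sigma$. Products indexed by $\Sigma$-trees run over isomorphism classes. We reprove \cite[Theorem~1.2]{Sno}:

\begin{theorem}[Snowden] \label{mainthm}
Each $\Sigma$-tree $T$ determines a $\bZ$-valued measure $\mu_T$ for $G$, and the resulting map $\Theta(G) \to \prod_T \bZ$ is an isomorphism of rings. The number of factors is $2^n (n+1)^{n-2}$.
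\end{theorem}

The only outside result that we quote in the proof is Cayley's formula, which is needed for the last sentence. We also prove the analogous theorem for the colored line, for which \cite{Sno} gives a sketch.

\subsection{Summary of proof}

There are three steps.
\begin{enumerate}
\item A measure is recovered from its restriction $m$ to subsets of $\bS$ by iterated integration. An invariant additive function $m$ that gives points size~$1$ arises in this way exactly when double integrals do not depend on the order of integration.
\item Additivity says that $m$ is described by $n$ unit segments $t_a \to h_a$, one in each coordinate direction: in an interval with endpoints of colors $a$ and $b$, the sizes of the color classes form the vector $t_a-h_b$. The condition on double integrals says that certain quadratic polynomials $Q_{c,d}$ vanish at the ends of all the segments.
\item Over $\bZ$, the segments form a forest with $n$ edges. A dimension count shows that the $Q_{c,d}$ have at most $n+1$ common zeros, and so the forest is a tree. Conversely, each $Q_{c,d}$ takes equal values at the two ends of any segment, and this shows that every tree occurs.
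\end{enumerate}

\subsection{Relation to previous work}

The proof in \cite{Sno}, which is the only earlier one we know, passes from measures to trees through four intermediate notions: $\mathcal{E}$-measures, $\Sigma$-measures, $\Sigma$-symbols, and oriented bisection structures. The two equations that we meet in \S\ref{s:class} are those defining $\Sigma$-symbols, and our coordinates $t_a(c)$ are Snowden's numbers $S_{c,a}$. What we add is the reading of these numbers as positions of segments, and the identity \eqref{eq:key}. This replaces the theory of bisection structures, and the case analysis relating them to symbols, by Lemmas~\ref{lem:zeros} and~\ref{lem:tree}. Iterated integration removes the need for minimal maps and for inductions on words. We also prove the required description of open subgroups, for which \cite{Sno} refers to the one-color argument of \cite{HS}.

Step (a) is a variant of Nekrasov's presentation of the $\Theta$ ring of a Fra\"iss\'e class by linear and quadratic relations \cite[Proposition~2.7]{HNS}. We prove it by measuring the graph of a map in two ways, a device familiar from the o-minimal Euler characteristic \cite[Chapter~4]{vdD}. In step (c), the embedding of a tree in a cube is classical (see \cite{Bun}), and the dimension count is the degree one case of Smolensky's proof of the Sauer--Shelah lemma \cite{Smo}.

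Two later papers are also related. Nekrasov and Snowden \cite{NS} prove a general finiteness theorem; for colored total orders, it shows that the $\Theta$ ring is a finite power of $\bZ$, but only bounds the exponent. Can and R\"ud \cite{CR} find that directed edge-labeled trees also govern the measures on a class of colored binary trees.

\subsection{Outline}

The combinatorics is in \S\ref{s:config}, the reduction to one variable in \S\ref{s:olig}, and the group theory in \S\ref{s:group}. These three sections are combined in \S\ref{s:class} to prove Theorem~\ref{mainthm}. The line is treated in \S\ref{s:line}.

\subsection{Notation}

We use the following symbols throughout:
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$k$] a commutative ring
\item[$e_a$] the standard basis vector of $k^{\Sigma}$ indexed by $a \in \Sigma$
\item[$z(c)$] the coordinate of $z \in k^{\Sigma}$ indexed by $c \in \Sigma$
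\item[$G(A)$] the pointwise stabilizer of a finite set $A$
\item[$I^c$] the set of points of color $c$ in an interval $I$
\end{description}

\section{Configurations} \label{s:config}

\subsection{The definition}

A \defn{configuration} over $k$ is a family $t=(t_a)_{a \in \Sigma}$ of vectors in $k^{\Sigma}$ such that $t_a(a)=0$ for all $a$. This condition is only a normalization: any family of vectors indexed by $\Sigma$ has exactly one translate satisfying it. We put $h_a=t_a+e_a$, and call the vectors $t_a$ and $h_a$ the \defn{vertices} of $t$. When $k=\bZ$, we let $\Gamma(t)$ be the graph on the set of vertices that has, for each $a \in \Sigma$, an edge labeled $a$ with tail $t_a$ and head $h_a$.

\begin{definition}
A configuration $t$ is \defn{tight} if the polynomials
\[
Q_{c,d}(z) = \big(z(c)-h_d(c)\big)\big(z(d)-t_c(d)\big) \qquad (c,d \in \Sigma)
\]
all vanish at every vertex of $t$.
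\end{definition}

For any configuration, we have
\begin{equation} \label{eq:Q}
Q_{c,d}(t_c)=Q_{c,d}(h_d)=0, \qquad Q_{c,c}(z)=z(c)^2-z(c).
\end{equation}

\subsection{The main result}

Tight configurations over $\bZ$ are the same thing as trees:

\begin{theorem} \label{thm:config}
The map $t \mapsto \Gamma(t)$ is a bijection from tight configurations over $\bZ$ to isomorphism classes of $\Sigma$-trees.
\end{theorem}

In the next two lemmas, $t$ is an arbitrary configuration over $\bZ$.

\begin{lemma} \label{lem:zeros}
The polynomials $Q_{c,d}$ have at most $n+1$ common zeros in $\bZ^{\Sigma}$.
\end{lemma}

\begin{proof}
Let $V$ be the set of common zeros, which lies in $\{0,1\}^{\Sigma}$ by \eqref{eq:Q}. Let $L$ be the space of functions $V \to \bQ$ spanned by $1$ and the $n$ coordinates. The equation $Q_{c,d}=0$ shows that $z(c)z(d)$ belongs to $L$. Thus $L$ is closed under multiplication, and so contains all polynomial functions. Every function on the finite set $V$ is polynomial, and so $\# V=\dim L \le n+1$.
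\end{proof}

\begin{lemma} \label{lem:tree}
The configuration $t$ is tight if and only if $\Gamma(t)$ is a tree.
\end{lemma}

\begin{proof}
A cycle in $\Gamma(t)$, including a loop or double edge, would give a linear relation among the $e_a$. Thus $\Gamma(t)$ is a forest with $n$ edges, and its number of vertices is $n$ plus its number of components. If $t$ is tight, Lemma~\ref{lem:zeros} shows that there is just one component.

For the converse, observe that $Q_{c,d}(t_a)=Q_{c,d}(h_a)$ for all $a$. Indeed, if $a \notin \{c,d\}$ then $Q_{c,d}$ does not involve $z(a)$, and if $a \in \{c,d\}$ then each side has a vanishing factor. Thus if $\Gamma(t)$ is connected then $Q_{c,d}$ is constant on the vertices, with value $Q_{c,d}(t_c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
By Lemma~\ref{lem:tree}, it suffices to show that each $\Sigma$-tree $T$ is isomorphic to $\Gamma(t)$ for exactly one configuration $t$. Giving $t$ together with an isomorphism $T \to \Gamma(t)$ amounts to giving an injection $p$ from the vertices of $T$ to $\bZ^{\Sigma}$ whose $c$th coordinate, for each $c$, is $0$ at the tail of $c$, is $1$ at the head of $c$, and agrees at the two ends of every other edge. There is exactly one map with these coordinates: $p(v)(c)$ is $0$ if $v$ is on the tail side of $c$, and $1$ if it is on the head side. It is injective since any two vertices are separated by some edge.
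\end{proof}

Let $R$ be the commutative ring with generators $t_a(c)$, for $a \ne c$, and relations $Q_{c,d}(t_a)=Q_{c,d}(h_a)=0$, for all $a,c,d \in \Sigma$. Thus $\Hom(R,k)$ is the set of tight configurations over $k$, and each $\Sigma$-tree gives a homomorphism $R \to \bZ$.

\begin{corollary} \label{cor:ring}
The map $R \to \prod_T \bZ$ is an isomorphism.
\end{corollary}

\begin{proof}
The relations $Q_{c,c}(t_a)=0$ say that the generators are idempotent. Imposing only these gives the ring of all functions $\{0,1\}^{n(n-1)} \to \bZ$. In this ring each $t_a(c)$ and $h_a(c)$ takes values in $\{0,1\}$, and so each remaining relation takes values in $\{0,\pm 1\}$. The quotient by such functions is the ring of $\bZ$-valued functions on their common zero set. That set consists of the tight configurations over $\bZ$, and so Theorem~\ref{thm:config} applies.
\end{proof}

\subsection{Enumeration}

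Cayley's formula \cite{Cay} states that there are $(n+1)^{n-1}$ trees on a given set of $n+1$ vertices. We transfer it to edge labels in the standard way (compare \cite[Proposition~2.1]{Cam}).

\begin{proposition} \label{prop:count}
The number $N$ of isomorphism classes of $\Sigma$-trees is $2^n(n+1)^{n-2}$.
\end{proposition}

\begin{proof}
An automorphism of a $\Sigma$-tree fixes the head and tail of every edge, and so is trivial. There are therefore $(n+1)N$ classes of $\Sigma$-trees with a chosen root vertex. Name the root $\ast$, and name every other vertex by the first edge on its path to the root. This identifies the rooted classes with the trees on the vertex set $\Sigma \sqcup \{\ast\}$ with arbitrarily directed edges. Hence $(n+1)N=2^n(n+1)^{n-1}$.
\end{proof}

\begin{example}
A tight configuration over $\bZ$ is a connected set of edges of the unit cube, one in each direction. For $n=2$, all four choices of a horizontal and a vertical side of the square are connected. For $n=3$ there are $8$ tripods and $24$ paths, in agreement with $N=32$.
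\end{example}

\section{Oligomorphic groups and measures} \label{s:olig}

\subsection{Measures}

In this section, $(G,\Omega)$ is any oligomorphic group. We recall the definitions from \cite[\S\S 2--3]{HS}. A subgroup $U$ is \defn{open} if it contains some $G(A)$, and a \defn{$U$-set} is a set on which $U$ acts with open stabilizers. A \defn{finitary $\hat{G}$-set} is a $U$-set with finitely many orbits, for an open subgroup $U$ that we are free to shrink. (Shrinking preserves finiteness, since a transitive $U$-set is a quotient of an orbit on some $\Omega^r$, and every open subgroup is oligomorphic.) An isomorphism of $\hat{G}$-sets is a bijection that is equivariant for some open subgroup. For $g \in G$, the \defn{conjugate} $X^g$ of a $U$-set $X$ is the same set, with $gug^{-1}$ acting as $u$ did.

\begin{definition} \label{defn:measure}
A $k$-valued \defn{measure} for $G$ is a function $\mu$ from finitary $\hat{G}$-sets to $k$ such that:
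\begin{enumerate}
\item isomorphic sets have the same measure;
\item a single point has measure $1$;
\item conjugate sets have the same measure;
\item $\mu(X \amalg Y)=\mu(X)+\mu(Y)$;
\item $\mu(X)=\mu(F)\mu(Y)$ whenever $F$ is a fiber of a map $X \to Y$ of transitive $U$-sets, with $U$ open.
\end{enumerate}
\end{definition}

The ring $\Theta(G)$ is generated by symbols $[X]$ subject to these same relations, so that $\Hom(\Theta(G),k)$ is the set of $k$-valued measures. In (e), any fiber is isomorphic to a conjugate of any other, and so (a) and (c) already imply that all fibers have the same measure.

\subsection{Premeasures}

Call a subset of $\Omega^r$, or a function $\Omega^r \to k$, \defn{definable} if it is invariant under some $G(A)$. A definable set $X$ is a finitary $\hat{G}$-set, with $X^g \cong gX$, and a definable function takes finitely many values.

A \defn{premeasure} is a function $m$ from the definable subsets of $\Omega$ to $k$ that is additive on disjoint unions, is $G$-invariant, and equals $1$ on points. It gives a linear integral on definable functions $f \colon \Omega \to k$, namely
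\[
\int f(x)\,dx = \sum_{\lambda \in k} \lambda \cdot m(f^{-1}(\lambda)).
\]
Since $m$ is invariant, integrating out one variable from a $G(A)$-invariant function on $\Omega^r$ leaves a $G(A)$-invariant function on $\Omega^{r-1}$. Iterated integrals therefore make sense.

\begin{definition}
A premeasure is \defn{Fubini} if $\iint f(x,y)\,dx\,dy=\iint f(x,y)\,dy\,dx$ for every definable function $f \colon \Omega^2 \to k$.
\end{definition}

\begin{proposition} \label{prop:fubini}
Suppose that every finitary $\hat{G}$-set is isomorphic to a definable set. Then restriction to subsets of $\Omega$ is a bijection from measures to Fubini premeasures.
\end{proposition}

\begin{proof}
Let $\mu$ be a measure. Its restriction $m$ is a premeasure by (a)--(d). For a definable set $X \subset \Omega^r$, let $X_y \subset \Omega^{r-1}$ be the slice on which one chosen coordinate equals $y$. Then
\[
\mu(X)=\int \mu(X_y)\,dy.
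\]
Indeed, by additivity we may assume that $X$ is an orbit of some $G(A)$, and then this is (e) for the projection of $X$ onto its image in $\Omega$. Repeating, we see that $\mu(X)$ is the iterated integral of the indicator function of $X$, taken in any order. Thus $m$ is Fubini and, by the hypothesis, determines $\mu$.

Conversely, let $m$ be a Fubini premeasure. For a definable set $X \subset \Omega^r$, define $\mu(X)$ to be the iterated integral of its indicator function. We may swap any two consecutive integrations, and so the order is immaterial. Like $m$, the function $\mu$ is additive, is $G$-invariant, and equals $1$ on points.

Let $X \subset \Omega^r$ and $Y \subset \Omega^s$ be definable, and let $\pi \colon X \to Y$ be a map, equivariant for an open subgroup, whose fibers all have measure $\lambda$. The graph of $\pi$ is a definable subset of $\Omega^r \times \Omega^s$. We compute its measure in two ways. Integrating over $\Omega^s$ first gives $\mu(X)$, and integrating over $\Omega^r$ first gives $\lambda\mu(Y)$. Hence
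\begin{equation} \label{eq:graph}
\mu(X)=\lambda\,\mu(Y).
\end{equation}
Taking $\pi$ bijective, so that $\lambda=1$, we find that isomorphic definable sets have the same measure. By the hypothesis, $\mu$ thus extends to a function on all finitary $\hat{G}$-sets satisfying (a). Axioms (b), (c), and (d) carry over from definable sets; for (d), realize $X \amalg Y$ as a definable set. For (e), realize $X$ and $Y$ as definable sets and apply \eqref{eq:graph}. This may require shrinking $U$, which is harmless since \eqref{eq:graph} does not assume transitivity.
\end{proof}

\section{The symmetries of the colored circle} \label{s:group}

\subsection{Orbits} \label{ss:orbits}

We return to the group $G$ acting on $\bS$. For distinct $x,y \in \bS$, the \defn{interval} $(x,y)$ is the open arc from $x$ to $y$. It is totally ordered, and we say that it has \defn{type} $(\sigma(x),\sigma(y))$. A finite set $A$ with $\# A \ge 2$ cuts the rest of $\bS$ into intervals, which we call its \defn{gaps}.

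Since every interval contains every color, a bijection between finite subsets of $\bS$ that respects the cyclic order and the coloring can be extended so as to include any given point in its domain, or in its range. Going back and forth, it extends to an element of $G$. It follows that $G$ is oligomorphic and is transitive on the intervals of each type. It also follows that, for $\# A \ge 2$:
\begin{itemize}
\item The orbits of $G(A)$ on $\bS$ are the points of $A$ and the sets $I^c$, with $I$ a gap of $A$.
\item The orbits of $G(A)$ on $\bS^2$ are the products of two orbits on $\bS$, except that $I^c \times I^d$ (with the same gap $I$ in both factors) splits into the \defn{triangles} $x<y$ and $y<x$ and, if $c=d$, the diagonal.
\end{itemize}

\subsection{Open subgroups}

We now check the hypothesis of Proposition~\ref{prop:fubini}.

\begin{proposition} \label{prop:open}
If $\# A \ge 2$ and $U$ is an open subgroup of $G(A)$, then $U=G(B)$ for some finite set $B \supset A$.
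\end{proposition}

\begin{proof}
Choose a minimal finite set $B \supset A$ with $G(B) \subset U$, and suppose that there is some $g \in U \setminus G(B)$. An automorphism of a finite cyclic order with a fixed point is trivial, and so $gB \ne B$. Pick $x \in B \setminus gB$; note that $x \notin A$, as $A \subset gB$. Put $B'=B \setminus \{x\}$ and $W=U \cap G(B')$.

The $G(B')$-orbit of $x$ has the form $I^c$, with $I$ a gap of $B'$. It consists of three $G(B)$-orbits: the point $x$, and the parts on either side of $x$. Since $U$ contains $gG(B)g^{-1}=G(gB)$, the group $W$ contains $G(B' \cup gB)$. As $x \notin B' \cup gB$, this subgroup moves $x$ into each of the two parts. Since $W$ also contains $G(B)$, it is transitive on $I^c \cong G(B')/G(B)$, and therefore equals $G(B')$. Thus $G(B') \subset U$, contradicting the minimality of $B$.
\end{proof}

\begin{corollary} \label{cor:embed}
Every finitary $\hat{G}$-set is isomorphic to a definable subset of some $\bS^r$.
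\end{corollary}

\begin{proof}
Regard the set as a $G(A)$-set with $\# A \ge 2$. Each of its orbits has the form $G(A)/G(B)$, and so is isomorphic to the orbit of a tuple listing $B$. Append constant coordinates to these finitely many orbits, so that they lie in the same power of $\bS$ and have different constants as last coordinate. They are then disjoint, and their union is the required set.
\end{proof}

\section{Classification of measures} \label{s:class}

\subsection{Premeasures and configurations}

It remains to find the Fubini premeasures on $\bS$. We first find all premeasures.

\begin{proposition} \label{prop:linear}
There is a bijection between $k$-valued premeasures $m$ and configurations $t$ over $k$, characterized by
\begin{equation} \label{eq:m}
m(I^c)=t_a(c)-h_b(c) \qquad \text{for every interval $I$ of type $(a,b)$.}
\end{equation}
\end{proposition}

\begin{proof}
Given $m$, define $\eta_{a,b} \in k^{\Sigma}$ by $\eta_{a,b}(c)=m(I^c)$, for any interval $I$ of type $(a,b)$. By \S\ref{ss:orbits}, these vectors are well defined and determine $m$. Cutting $I$ at a point of color $d$ gives
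\begin{equation} \label{eq:cut}
\eta_{a,b}=\eta_{a,d}+e_d+\eta_{d,b}.
\end{equation}
Conversely, suppose given vectors satisfying \eqref{eq:cut}. For a $G(A)$-stable set $X \subset \bS$, with $\# A \ge 2$, define $m(X)$ by adding up the prescribed values on its $G(A)$-orbits. By \eqref{eq:cut}, the sum does not change when a point is added to $A$. It is thus independent of $A$, and defines a premeasure.

Finally, \eqref{eq:cut} says that the vectors $\theta_{a,b}=\eta_{a,b}+e_b$ satisfy $\theta_{a,b}=\theta_{a,d}+\theta_{d,b}$. This holds if and only if $\theta_{a,b}=t_a-t_b$ for some family $t$ (take $t_a=\theta_{a,o}$ for a fixed color $o$). The family is unique up to translation, and so exactly one choice is a configuration.
\end{proof}

\begin{proposition} \label{prop:quadratic}
Under this bijection, $m$ is Fubini if and only if $t$ is tight.
\end{proposition}

\begin{proof}
By linearity, it suffices to test the Fubini property on indicator functions of $G(A)$-orbits in $\bS^2$, with $\# A \ge 2$. It always holds for products and diagonals. By symmetry, we are left with the triangles $\{(x,y) \in I^c \times I^d : x<y\}$, where $I$ has arbitrary type $(a,b)$.

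For fixed $y \in I^d$, the variable $x$ runs over the points of color $c$ in an interval of type $(a,d)$. For fixed $x \in I^c$, the variable $y$ runs over the points of color $d$ in an interval of type $(c,b)$. Write $u=t_a$ and $v=h_b$. By \eqref{eq:m}, the difference of the two iterated integrals is
\begin{equation} \label{eq:key}
\big(u(c)-h_d(c)\big)\big(u(d)-v(d)\big)-\big(u(c)-v(c)\big)\big(t_c(d)-v(d)\big) = Q_{c,d}(u)-Q_{c,d}(v).
\end{equation}
(This is the identity $\alpha(\beta-\beta')+(\alpha-\alpha')\beta'=\alpha\beta-\alpha'\beta'$, applied to the factors of $Q_{c,d}$ at $u$ and $v$.) Thus $m$ is Fubini if and only if $Q_{c,d}(t_a)=Q_{c,d}(h_b)$ for all $a,b,c,d$. Since $Q_{c,d}(t_c)=Q_{c,d}(h_d)=0$, this holds if and only if all of these values vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

By Proposition~\ref{prop:fubini} and Corollary~\ref{cor:embed}, measures for $G$ correspond to Fubini premeasures. By the two propositions above, these correspond to tight configurations. Define $\mu_T$ to be the $\bZ$-valued measure whose configuration $t$ has $\Gamma(t) \cong T$. The correspondences commute with homomorphisms of coefficient rings, and so $\Hom(\Theta(G),k) \cong \Hom(R,k)$ naturally in $k$. Hence $\Theta(G) \cong R$, and Corollary~\ref{cor:ring} shows that the $\mu_T$ define an isomorphism $\Theta(G) \to \prod_T \bZ$. Proposition~\ref{prop:count} counts the factors. \qed

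\subsection{Description of measures}

Let $I$ have type $(a,b)$, and walk in $T$ along the path from the tail of $a$ to the head of $b$. By \eqref{eq:m}, the number $\mu_T(I^c)$ is $-1$ if the edge $c$ is crossed forwards, $+1$ if it is crossed backwards, and $0$ if it is not crossed. These values determine $\mu_T$, and they are the values given in \cite[\S 5.5]{Sno}. Our $\mu_T$ is therefore the same as Snowden's.

\section{The colored line} \label{s:line}

Remove a point $\infty$ from $\bS$ to obtain a colored total order $\bL$. Its automorphism group is $H=G(\{\infty\})$. The following is \cite[Theorem~6.1]{Sno}.

\begin{theorem}
The ring $\Theta(H)$ is a product of $(2n+2)^n$ copies of $\bZ$, indexed by the $\Sigma$-trees with an ordered pair of (not necessarily distinct) vertices.
\end{theorem}

\begin{proof}
In the proof of Corollary~\ref{cor:embed}, we may take $\infty \in A$, omit $\infty$ from the tuples, and choose the constants in $\bL$. Thus Proposition~\ref{prop:fubini} applies to $(H,\bL)$.

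Intervals in $\bL$ have types $(a,b)$ with $a \in \Sigma \cup \{-\infty\}$ and $b \in \Sigma \cup \{+\infty\}$. As before, premeasures correspond to solutions of \eqref{eq:cut}, for these $a$ and $b$ and for $d \in \Sigma$. Given a solution, the $\eta_{a,b}$ with $a,b \in \Sigma$ come from a unique configuration $t$. Fix $d \in \Sigma$, and put $t_{-\infty}=\eta_{-\infty,d}+h_d$ and $h_{+\infty}=t_d-\eta_{d,+\infty}$. Then \eqref{eq:cut} gives $\eta_{a,b}=t_a-h_b$ for all types. Conversely, this formula always solves \eqref{eq:cut}. A premeasure is thus a configuration together with two arbitrary vectors $t_{-\infty}$ and $h_{+\infty}$. By \eqref{eq:key}, it is Fubini if and only if $t$ is tight and the two vectors are common zeros of the $Q_{c,d}$.

The coordinates of these vectors are then idempotent by \eqref{eq:Q}. The proof of Corollary~\ref{cor:ring}, with $2n$ more generators, therefore shows that $\Theta(H)$ is the ring of $\bZ$-valued functions on the set of integer solutions. For a tight configuration over $\bZ$, the $n+1$ vertices of $\Gamma(t)$ are common zeros of the $Q_{c,d}$, and by Lemma~\ref{lem:zeros} there are no others. The integer solutions thus correspond to $\Sigma$-trees with an ordered pair of vertices, and there are $(n+1)^2N=(2n+2)^n$ of them.
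\end{proof}

\end{document}
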